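\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathcal R}
\newcommand{\Rev}{R^{\rm ev}}

\begin{document}

\title[Modular forms of degree two in characteristic three]
{A short proof of the structure theorem for modular forms of degree two
in characteristic three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of van der Geer's presentation of the ring of Siegel
modular forms of degree $2$ over $\FF_3$. The generators come from congruences
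between Maass lifts, and they suffice because the ring of even weight that they
generate is factorial.
\end{abstract}

\maketitle

\section{Introduction}

Write $\A_g$ for the moduli stack over $\ZZ$ of $g$-dimensional principally
polarized abelian varieties and $L$ for the determinant of its Hodge bundle.
A modular form of degree $g$ and weight $k$ over a ring $\Lambda$ is a section
of $L^k$ on $\A_g\otimes\Lambda$ that extends to a toroidal compactification.
For $g\geq 2$ the last condition is automatic by the Koecher principle
\cite[Ch.~V, Prop.~1.5]{F-C}. These forms make up a graded ring $\R_g(\Lambda)$.

For $g=1$ the ring is described in Deligne's formulary \cite{Deligne}.
For $g=2$ Igusa found generators over $\CC$ in \cite{Igusa} and over $\ZZ$ in
\cite{Igusa1979}, and Ichikawa \cite{Ichikawa} showed that the complex answer
persists in characteristic $p\geq 5$. Nagaoka \cite{Nagaoka} described the
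Fourier series obtained by reducing integral forms modulo $2$ and $3$, but for
these primes not every form is a reduction. The ring $\R_2(\FF_3)$ was determined
by van der Geer \cite{vdG}, and $\R_2(\FF_2)$ by Cl\'ery and van der Geer
\cite{C-vdG}.

The purpose of this note is to give a simpler proof of the main result of
\cite{vdG}.

\begin{theorem}\label{main}
There are forms $\psi_2,\chi_{10},\psi_{12},\chi_{14},\chi_{35},\chi_{36}$ over
$\FF_3$, of the weights shown by the indices, with the following properties.
The five forms of even weight generate the even weight subring
$\R_2^{\rm ev}(\FF_3)$, and their ideal of relations is generated by
\begin{equation}\label{rel}
\psi_2^3\chi_{36}-\chi_{10}^3\psi_{12}-\psi_2^2\chi_{10}\chi_{14}^2+\chi_{14}^3\,.
\end{equation}
For some polynomial $P$ in these five forms we have
$$
\R_2(\FF_3)=\R_2^{\rm ev}(\FF_3)[\chi_{35}]/(\chi_{35}^2-P)\,.
$$
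The cusp forms constitute the ideal $(\chi_{10},\chi_{14},\chi_{35},\chi_{36})$.
\end{theorem}

The proof in \cite{vdG}, the only one known to us, starts from explicit generators
of the ring of invariants of binary sextics in characteristic $3$. It determines
their poles by means of a vector-valued modular form, compares dimensions by
induction, and treats odd weights with the cycle class of the Humbert surface of
discriminant $4$. None of these steps is needed here. We write down the generators
of even weight in terms of four classical complex forms. The shape of
\eqref{rel} shows that they generate a factorial ring, and this one observation
settles both even and odd weights. The results that we quote are listed at the
start of the next section. The structure of $\R_2(\ZZ)$ is not among them.

Several ingredients have a history. Restricting to products of elliptic curves
and dividing by $\chi_{10}$ is the method of Freitag \cite{Freitag} and Hammond
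\cite{Hammond} over $\CC$, and it is also used in \cite{vdG}. Modulo $3$ and up to
sign, the forms in \eqref{three} below are Igusa's $Y_{12}$, $X_{16}$ and $X_{36}$
from \cite{Igusa1979}. As a congruence between their Fourier series, \eqref{rel}
is due to Nagaoka \cite{Nagaoka}, see also \cite[\S4.4]{K-T}. We check
integrality by a substitution of the kind that Kikuta uses for Hermitian forms
\cite[\S3.2]{Kikuta}. The vanishing of the first Fourier--Jacobi coefficients in
odd weight is familiar over $\CC$, see \cite{Aoki} and \cite[\S4.3]{K-T}.
Everything we need from this paragraph is proved below.

\section{The proof of Theorem \ref{main}}

We use the following standard facts.

\smallskip
\noindent (A) \cite[Ch.~IV, \S5 and Ch.~V, \S1]{F-C}.
The stack $\A_2$ is smooth over $\ZZ$ with geometrically irreducible fibres.
Let $\Lambda$ be $\CC$, $\ZZ_{(3)}$ or $\FF_3$. Forms of negative weight are zero.
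A form $f$ of weight $k$ over $\Lambda$ has a Fourier expansion
$$
\hat f=\sum a(n,r,m)\,q_1^n\zeta^rq_2^m\in\Lambda[\zeta^{\pm1}][[q_1,q_2]]\,,
$$
indexed by the positive semi-definite integral forms $nX^2+rXY+mY^2$. A change of
variables $U\in{\rm GL}(2,\ZZ)$ multiplies the coefficient by $\det(U)^k$.
The series $\hat f$ is the value of $f$ on Mumford's abelian surface
$\GG_m^2/\langle(q_1,\zeta),(\zeta,q_2)\rangle$, which is defined where
$q_1q_2\neq0$ and becomes a product of two Tate curves for $\zeta=1$.
A form of given weight is determined by its expansion. A complex form with
coefficients in $\ZZ_{(3)}$ is defined over $\ZZ_{(3)}$, so it can be reduced
modulo $3$.

\smallskip
\noindent (B) \cite{Deligne}. The ring $\R_1(\FF_3)$ is the polynomial ring
$\FF_3[b_2,\Delta]$, where $b_2$ has weight $2$ and expansion $1$, and
$\Delta=q+\cdots$ is the discriminant.

\smallskip
\noindent (C) \cite[\S\S3, 6, 9]{E-Z}. There are weak Jacobi forms of index $1$
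and weights $-2$ and $0$ given by
\begin{align*}
\alpha&=(\zeta-2+\zeta^{-1})\prod_{n\geq1}
 \frac{(1-q^n\zeta)^2(1-q^n\zeta^{-1})^2}{(1-q^n)^4}\,,\\
\beta&=\alpha\,\Bigl(1+\frac{12}{\zeta-2+\zeta^{-1}}
 +12\sum_{n\geq1}\sum_{d\mid n}d\,(\zeta^d-2+\zeta^{-d})\,q^n\Bigr).
\end{align*}
(The last factor is $12\wp/(2\pi i)^2$.) For a holomorphic Jacobi form
$\varphi=\sum c(4n-r^2)q^n\zeta^r$ of index $1$ and even weight $k\geq4$ put
$$
V\varphi=\sum_{(n,r,m)\neq0}\ \sum_{d\mid(n,r,m)}d^{k-1}\,
c\Bigl(\frac{4nm-r^2}{d^2}\Bigr)\,q_1^n\zeta^rq_2^m\,,
$$
with $(n,r,m)$ as in (A). Then the Maass lift $-c(0)B_k/(2k)+V\varphi$, with $B_k$
the Bernoulli number, is a complex modular form of degree $2$ and weight $k$.

\smallskip
\noindent (D) \cite{Igusa}. The complex cusp form of weight $10$ is unique up to
a scalar, and its zero set in $\A_2\otimes\CC$ is the locus of products of elliptic
curves. There is a non-zero complex form of weight $35$.

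\smallskip
Put $R=\R_2(\FF_3)$ and $\Rev=\R_2^{\rm ev}(\FF_3)$. By (A) the stack
$\A_2\otimes\FF_3$ is irreducible and normal. So $R$ is a domain, and a rational
section of $L^k$ that satisfies a monic homogeneous equation over $R$ belongs to
$R$. We refer to this as \emph{normality}.

\bigskip

Our starting point is a set of four complex forms, which we identify with their
expansions.

\begin{lemma}\label{lifts}
There are forms $X_4,X_6$ and cusp forms $X_{10},X_{12}$ over $\CC$, of weights
$4,6,10,12$, and series $u,v,x,y$ with integral coefficients, such that
$$
X_4=1-3u,\qquad 2X_6=2-9u+27v,\qquad X_{10}=y,\qquad X_{12}=y+3x\,.
$$
The terms of lowest degree in $q_1,q_2$ of these four forms are
$1$, $1$, $(\zeta-2+\zeta^{-1})q_1q_2$ and $(\zeta+10+\zeta^{-1})q_1q_2$.
\end{lemma}

\begin{proof}
Modulo $12$ we have $\alpha\equiv\beta$, and $E_4\equiv E_6\equiv1$ for the
elliptic Eisenstein series. Therefore
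$$
\varphi_4=\frac{E_4\beta-E_6\alpha}{12},\qquad
\varphi_6=\frac{E_6\beta-E_4^2\alpha}{12},\qquad
\varphi_{10}=\Delta\alpha,\qquad \varphi_{12}=\Delta\beta
$$
have integral coefficients. Their $q^0$-terms are $1,1,0,0$, so they are
holomorphic Jacobi forms. Their Maass lifts give
$$
X_4=1+240\,V\varphi_4,\quad X_6=1-504\,V\varphi_6,\quad
X_{10}=V\varphi_{10},\quad X_{12}=V\varphi_{12}\,,
$$
with the stated lowest terms. The last two are cusp forms because $c(0)=0$.

Modulo $3$ we have $\varphi_{10}\equiv\varphi_{12}$, and also
$\varphi_4\equiv\varphi_6$ because $E_6\varphi_4-E_4\varphi_6=144\,\Delta\alpha$.
Since $d^{k-1}\equiv d \pmod 3$ for even $k$, both congruences are preserved by
$V$. Hence $x=(V\varphi_{12}-V\varphi_{10})/3$ and
$v=-16\,(5V\varphi_4+7V\varphi_6)/3$ are integral, and we take
$u=-80\,V\varphi_4$ and $y=V\varphi_{10}$.
\end{proof}

The reductions $\overline X_4$ and $\overline X_6$ modulo $3$ both have expansion
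$1$, whence $\overline X_6^{\,2}=\overline X_4^{\,3}$. We set
$$
\psi_2=\overline X_6/\overline X_4\,,\qquad \chi_{10}=\overline X_{10}\,.
$$
As $\psi_2^2=\overline X_4$, normality shows that $\psi_2$ is a modular form.
It has $\hat\psi_2=1$. For $\chi_{10}$ there is the following divisibility
criterion.

\begin{lemma}\label{division}
Let $f$ be a form over $\FF_3$. If $(\zeta-1)^2$ divides $\hat f$, then
$\chi_{10}$ divides $f$ in $R$.
\end{lemma}

\begin{proof}
The divisor of $X_{10}$ on $\A_2\otimes\ZZ_{(3)}$ does not contain the irreducible
special fibre, so it is the closure of its generic fibre. The locus of products is
closed in $\A_2$, being the complement of the open locus of Jacobians of smooth
curves. By (D), then, $\chi_{10}$ has no zeros outside the irreducible surface
$H\subset\A_2\otimes\FF_3$ of products. It remains to exclude a pole of
$f/\chi_{10}$ along $H$.

Let $O$ be the discrete valuation ring obtained by localizing
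$\FF_3[\zeta^{\pm1}][[q_1,q_2]]$ at $(\zeta-1)$. Mumford's surface defines a map
${\rm Spec}(O)\to\A_2\otimes\FF_3$. It sends the closed point to the generic point
of $H$, since the two Tate curves have algebraically independent $j$-invariants.
If $f/\chi_{10}$ had a pole along $H$, then $\chi_{10}/f$ would vanish at that
generic point, and $\hat\chi_{10}/\hat f$ would lie in the maximal ideal of $O$.
Then $(\zeta-1)^3$ would divide $\hat\chi_{10}$. But the coefficient of $q_1q_2$
in $\hat\chi_{10}$ is $\zeta^{-1}(\zeta-1)^2$.
\end{proof}

Pulling back a form $f$ of even weight $k$ to $\A_1\times\A_1$ amounts to setting
$\zeta=1$ in $\hat f$. The result is a symmetric power series in $q_1,q_2$, so the
pullback $W(f)$ is a symmetric tensor of elliptic modular forms of weight $k$.
Over $\CC$ the spaces of elliptic forms of weights $4$ and $6$ have dimension $1$,
and the spaces of cusp forms of weights $10$ and $12$ have dimensions $0$ and $1$.
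Thus
\begin{equation}\label{witt0}
\begin{aligned}
W(X_4)&=E_4\otimes E_4\,, &\qquad W(X_{10})&=0\,,\\
W(X_6)&=E_6\otimes E_6\,, & W(X_{12})&=12\,\Delta\otimes\Delta\,.
\end{aligned}
\end{equation}
Over $\FF_3$, by (B), the expansions of the symmetric tensors of even weight $k$
are the symmetric polynomials in $\Delta(q_1),\Delta(q_2)$ of degree at most
$k/12$ in each variable. By the theorem on symmetric polynomials these tensors form
the polynomial ring $T=\FF_3[h,s,t]$ on
$$
h=b_2\otimes b_2,\qquad s=b_2^6\otimes\Delta+\Delta\otimes b_2^6,\qquad
t=\Delta\otimes\Delta\,.
$$
In even weight $\hat f$ is invariant under $\zeta\mapsto\zeta^{-1}$, so if it
vanishes at $\zeta=1$ it is divisible by $(\zeta-1)^2$. By Lemma \ref{division}
we therefore have an embedding of graded rings
\begin{equation}\label{embed}
W\colon \Rev/\chi_{10}\Rev\hookrightarrow T=\FF_3[h,s,t]\,.
\end{equation}

\bigskip

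Next come the generators of weights $12$, $14$ and $36$. Substituting the
expressions of Lemma \ref{lifts} gives
\begin{equation}\label{three}
\begin{aligned}
4\,(X_6^2-X_4^3)/27&=4u^3-u^2+4v-18uv+27v^2,\\
(X_6X_{10}-X_4X_{12})/3&=uy-x+\tfrac32\,(2ux-uy+3vy),\\
(X_{12}^3-3X_4X_{10}^2X_{12}+2X_6X_{10}^3)/27&=x^3+x^2y+uxy^2+vy^3.
\end{aligned}
\end{equation}
These three forms thus have coefficients in $\ZZ_{(3)}$. Call their reductions
$\psi_{12}$, $\chi_{16}$ and $\chi_{36}$, and put $\chi_{14}=\chi_{16}/\psi_2$,
for the moment a rational section of $L^{14}$. In characteristic $3$ we have
$$
\hat\psi_{12}=u^3-u^2+v,\qquad \hat\chi_{14}=uy-x,\qquad
\hat\chi_{36}=x^3+x^2y+uxy^2+vy^3,
$$
and so
$$
\hat\chi_{14}^3-y\,\hat\chi_{14}^2=(u^3-u^2)y^3-(x^3+x^2y+uxy^2)
=y^3\hat\psi_{12}-\hat\chi_{36}\,.
$$
Hence $\psi_2^3$ times \eqref{rel} is a form of weight $48$ with expansion $0$,
and \eqref{rel} vanishes. This equation is monic in $\chi_{14}$, so $\chi_{14}$ is
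a modular form by normality.

By \eqref{witt0}, setting $\zeta=1$ turns $y$ into $0$ and $x$ into
$4\Delta(q_1)\Delta(q_2)$. Since $E_6^2=E_4^3-1728\Delta$, it turns the first form
in \eqref{three} into
$-256\,(E_4^3\otimes\Delta+\Delta\otimes E_4^3-1728\,\Delta\otimes\Delta)$.
Reducing modulo $3$ we find
\begin{equation}\label{witt}
W(\psi_2)=h,\qquad W(\psi_{12})=-s,\qquad W(\chi_{14})=-ht,\qquad
W(\chi_{36})=t^3.
\end{equation}

Let $S\subset\Rev$ be the subring generated by
$\psi_2,\chi_{10},\psi_{12},\chi_{14},\chi_{36}$.

\begin{lemma}\label{ufd}
The ideal of relations among these five forms is generated by \eqref{rel}, and
$S$ is a unique factorization domain.
\end{lemma}

\begin{proof}
Let $S'$ be the graded polynomial ring on $z_2,z_{10},z_{12},z_{14},z_{36}$ modulo
the polynomial corresponding to \eqref{rel}. The quotient $S'/(z_{10})$ is spanned
by the monomials $z_2^az_{12}^bz_{14}^cz_{36}^d$ with $c\leq2$. By \eqref{witt}
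their images in $T$ are, up to sign, the pairwise distinct monomials
$h^{a+c}s^bt^{c+3d}$. So $S'/(z_{10})$ embeds in $T$. A homogeneous element of the
kernel of $S'\to S$ is therefore of the form $z_{10}g$, and $g$ is again in the
kernel because $S$ is a domain. By induction on the weight the kernel is zero.

It follows that $S/\chi_{10}S$ embeds in $T$, so $\chi_{10}$ is a prime element of
$S$. Once it is inverted, \eqref{rel} merely eliminates $\psi_{12}$:
$$
S[1/\chi_{10}]\cong\FF_3[z_2,z_{10}^{\pm1},z_{14},z_{36}]\,.
$$
A noetherian domain that becomes factorial on inverting a prime element is
factorial, by Nagata's criterion \cite[Thm.~20.2]{Matsumura}.
\end{proof}

\begin{proposition}\label{even}
We have $\Rev=S$.
\end{proposition}

\begin{proof}
By \eqref{witt} the $S$-module $T$ is generated by $1,t,t^2$, and consequently
$h^2T\subset W(S)$. Since $S$ is noetherian, \eqref{embed} shows that the
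$S$-module $\Rev/\chi_{10}\Rev$ is generated by finitely many homogeneous forms
$f_1,\ldots,f_n$. By induction on the weight they generate $\Rev$ as an
$S$-module. In particular $\Rev$ is integral over $S$.

From $h^2T\subset W(S)$ and \eqref{embed} we get $c_{ij}\in S$ with
$$
\psi_2^2f_i-\chi_{10}\sum_jc_{ij}f_j\in S\qquad(i=1,\ldots,n).
$$
By Cramer's rule the element
$\delta=\det\bigl(\psi_2^2\,1_n-\chi_{10}(c_{ij})\bigr)$ of $S$ satisfies
$\delta\Rev\subset S$. It is non-zero because $W(\delta)=h^{2n}$. So $\Rev$ lies
in the field of fractions of $S$, and $S$ is integrally closed by
Lemma \ref{ufd}.
\end{proof}

\bigskip

We pass to odd weights. By (D) and flat base change there is a non-zero form of
weight $35$ over $\ZZ_{(3)}$. We divide it by the largest power of $3$ that divides
all its coefficients and reduce. This gives a form $\chi_{35}\neq0$ in $R$.

\begin{lemma}\label{odd}
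A non-zero form over $\FF_3$ of odd weight has weight at least $35$.
\end{lemma}

\begin{proof}
Let $f\neq0$ have the smallest possible odd weight $k$. By (A) its coefficients
satisfy
$$
a(n,-r,m)=a(m,r,n)=-a(n,r,m)\,.
$$
They vanish for $n=0$, since then $r=0$. They also vanish for $n=1$, since
$X^2+rXY+mY^2$ is fixed by the substitution $(X,Y)\mapsto(-X-rY,Y)$ of determinant
$-1$. Thus $\hat f=(\zeta-1)\,g$ for a series $g$ that is antisymmetric in
$q_1,q_2$ and divisible by $q_1^2q_2^2$. The series $g_1=g|_{\zeta=1}$ is non-zero
by Lemma \ref{division} and the minimality of $k$. Its homogeneous part of lowest
degree is divisible by $q_1^2q_2^2(q_1-q_2)$.

Lemma \ref{division} also gives $f^2=\chi_{10}F$ with $F$ of weight $2k-10$.
Dividing the expansions by $(\zeta-1)^2$ and setting $\zeta=1$ we obtain
$$
g_1^2=(q_1q_2+\text{terms of higher degree})\cdot\hat F|_{\zeta=1}\,.
$$
So $\hat F|_{\zeta=1}$ is non-zero and its lowest homogeneous part is divisible by
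$q_1^3q_2^3(q_1-q_2)^2$. This part therefore has degree at least $5$ in $q_1$.
But $\hat F|_{\zeta=1}$ is a polynomial in the $\Delta(q_i)=q_i+\cdots$ of degree
at most $(2k-10)/12$ in each, and the same bound then holds for its lowest
homogeneous part in $q_1,q_2$. Hence $2k-10\geq60$.
\end{proof}

Now let $f\neq0$ be any form of odd weight. By Proposition \ref{even} the forms
$f^2$, $f\chi_{35}$ and $P=\chi_{35}^2$ lie in the factorial ring $S$. Write
$f/\chi_{35}=f\chi_{35}/P=a/b$ with $a,b\in S$ homogeneous and coprime. From
$b^2f^2=a^2P$ we see that $b^2$ divides $P$. Thus $(\chi_{35}/b)^2\in S$, and by
normality $\chi_{35}/b$ is a modular form of odd weight. Lemma \ref{odd} forces
$b$ to be a constant. We conclude that
$$
R=S\oplus S\chi_{35}=S[\chi_{35}]/(\chi_{35}^2-P)\,.
$$

Finally, the cusp forms are the kernel of the Siegel operator
$\Phi\colon R\to\R_1(\FF_3)$, which sets $q_2=0$ in the expansion. It kills
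$\chi_{35}$, because $a(n,0,0)=-a(n,0,0)$ in odd weight. On $S$ it is $W$ followed
by $(h,s,t)\mapsto(b_2,\Delta,0)$. By \eqref{witt0} and \eqref{witt} it therefore
kills $\chi_{10},\chi_{14},\chi_{36}$ and sends $\psi_2,\psi_{12}$ to the
algebraically independent elements $b_2,-\Delta$. So its kernel is
$(\chi_{10},\chi_{14},\chi_{35},\chi_{36})$, and Theorem \ref{main} is proved.
\qed

\bigskip

\begin{remark}
The formulas \eqref{three} come from the cubic $G(z)=z^3+z^2+uz+v$.
Lemma \ref{lifts} says that
$$
27\,G(z)=Z^3-3X_4Z+2X_6\qquad\text{for } Z=3z+1\,,
$$
and that $z=x/y$ corresponds to $Z=X_{12}/X_{10}$. The first form in \eqref{three}
is minus the discriminant of $G$, and the third is $y^3G(x/y)$. So $\psi_{12}$
arises from $X_4$ and $X_6$ in the way that $\Delta$ arises from $c_4$ and $c_6$
for a Weierstrass equation.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Aoki} H.~Aoki: \emph{Estimating Siegel modular forms of genus 2 using
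Jacobi forms.} J. Math. Kyoto Univ. \textbf{40} (2000), 581--588.

\bibitem{C-vdG} F.~Cl\'ery, G.~van der Geer: \emph{Modular forms of degree 2 and
curves of genus 2 in characteristic 2.} Int. Math. Res. Not. (2022), no.~7,
5204--5218.

\bibitem{Deligne} P.~Deligne: \emph{Courbes elliptiques: formulaire (d'apr\`es
J.~Tate).} In: Modular Functions of One Variable IV, Lecture Notes in Math.
\textbf{476}, Springer, 1975, 53--73.

\bibitem{E-Z} M.~Eichler, D.~Zagier: \emph{The Theory of Jacobi Forms.}
Progress in Math. \textbf{55}, Birkh\"auser, 1985.

\bibitem{F-C} G.~Faltings, C.-L.~Chai: \emph{Degeneration of Abelian Varieties.}
Ergebnisse der Math. (3) \textbf{22}, Springer, 1990.

\bibitem{Freitag} E.~Freitag: \emph{Zur Theorie der Modulformen zweiten Grades.}
Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1965), 151--157.

\bibitem{vdG} G.~van der Geer: \emph{The ring of modular forms of degree two in
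characteristic three.} arXiv:1912.05161.

\bibitem{Hammond} W.~F.~Hammond: \emph{On the graded ring of Siegel modular forms
of genus two.} Amer. J. Math. \textbf{87} (1965), 502--506.

\bibitem{Ichikawa} T.~Ichikawa: \emph{Siegel modular forms of degree 2 over rings.}
J. Number Theory \textbf{129} (2009), 818--823.

\bibitem{Igusa} J.-I.~Igusa: \emph{On Siegel modular forms of genus two, I, II.}
Amer. J. Math. \textbf{84} (1962), 175--200; \textbf{86} (1964), 392--412.

\bibitem{Igusa1979} J.-I.~Igusa: \emph{On the ring of modular forms of degree two
over $\ZZ$.} Amer. J. Math. \textbf{101} (1979), 149--183.

\bibitem{Kikuta} T.~Kikuta: \emph{A ring of symmetric Hermitian modular forms of
degree 2 with integral Fourier coefficients II.} arXiv:2611.29098.

\bibitem{K-T} T.~Kikuta, S.~Takemori: \emph{Sturm bounds for Siegel modular forms
of degree 2 and odd weights.} arXiv:1508.01610.

\bibitem{Matsumura} H.~Matsumura: \emph{Commutative Ring Theory.}
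Cambridge University Press, 1986.

\bibitem{Nagaoka} S.~Nagaoka: \emph{Note on mod $p$ Siegel modular forms II.}
Math. Z. \textbf{251} (2005), 821--826.

\end{thebibliography}

\end{document}
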